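\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}_H}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}

\title{The Primitive Equations in a maximal scaling invariant space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the primitive equations in a horizontally periodic layer with a stress-free or a no-slip bottom. Let $X$ be the scaling invariant space of distributions for which the solution $(v,w)$ of the linearized problem satisfies $\|v(t)\|_{L^\infty(L^2)}\lesssim t^{-1/4}$ and $\|w(t)\|_{L^\infty}\lesssim t^{-1/2}$. It is shown that a datum in $X$ generates a unique, global, smooth solution, depending analytically on the datum, if the constant in the first bound is small as $t\to0$ in terms of the second. The second constant may be arbitrarily large. The space $X$ contains $L^\infty(L^1)$. In the stress-free case the result covers, without any smallness, all divergence free velocity fields of H\"older--Besov regularity greater than $-1/2$, and $X$ is maximal: in every strictly weaker critical norm the solution map fails to be uniformly continuous near zero. The estimates are uniform in the aspect ratio. As a consequence, the three-dimensional Navier--Stokes equations in a thin layer, with the viscosities of the hydrostatic regime, are globally regular for all bounded initial velocities once the aspect ratio is below a threshold depending only on the maximal initial speed.
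\end{abstract}

\maketitle

\section{Introduction}

Large scale motions of the ocean are described by the primitive equations. Without temperature they read
\begin{equation}\label{PE}
\left\{\begin{aligned}
\partial_tv+u\cdot\nabla v-\Delta v+\nabla_Hp&=0&&\text{in }\Omega\times(0,\infty),\\
\partial_zp=0,\qquad \operatorname{div}u&=0&&\text{in }\Omega\times(0,\infty),\\
v(0)&=a.
\end{aligned}\right.
\end{equation}
We take $\Omega=\T^2\times J$ with $\T=\R/2\pi\mathbb Z$ and $J=(0,\pi)$. Points are written $(x,z)$, the index $H$ refers to $x$, and $u=(v,w)$ has horizontal part $v$ and vertical part $w$. We impose $w=0$ on $\partial\Omega$ and one of the conditions
\[
\text{(N)}\quad \partial_zv|_{z=0}=\partial_zv|_{z=\pi}=0,\qquad\qquad
\text{(D)}\quad v|_{z=0}=\partial_zv|_{z=\pi}=0 .
\]

Global weak solutions go back to Lions, Temam and Wang \cite{LTW}. Cao and Titi \cite{CT} proved that data in $H^1$ of any size give global strong solutions; see also Kobelkov \cite{Ko} and, for (D), Kukavica and Ziane \cite{KZ}. It is then natural to ask how rough the data may be. The class $H^1$ was enlarged to $H^{2/p,p}$ by Hieber and Kashiwabara \cite{HK} and to $B^{2/p}_{p,q}$ in \cite{Gan}. Uniqueness of weak solutions was obtained for continuous data in \cite{KPRZ}, for certain discontinuous data in \cite{LT17}, in anisotropic classes in \cite{BI}, and recently for $L^2$ data in two dimensions in \cite{LLTW}.

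Giga, Gries, Hieber, Hussein and Kashiwabara \cite{G} posed the problem of making the space of admissible data as large as possible. They observed that $L^\infty(L^1)$, with $L^\infty$ in $x$ and $L^1$ in $z$, is invariant under the scaling
\begin{equation}\label{scaling}
v(t,x,z)\mapsto \rho\, v(\rho^2t,\rho x,\rho z),\qquad \rho>0,
\end{equation}
and they solved \eqref{PE} under (N) for data in $BUC(L^1)$ with a small perturbation in $L^\infty(L^1)$. Under (D) their companion paper \cite{Gdir} needs $L^p$ with $p>3$ in place of $L^1$. For the Navier--Stokes equations the corresponding question led from the theorems of Kato \cite{Ka} and Giga \cite{Gi} to well-posedness in $BMO^{-1}$, due to Koch and Tataru \cite{KT}, and to ill-posedness in $\dot B^{-1}_{\infty,\infty}$, due to Bourgain and Pavlovi\'c \cite{BP}. To our knowledge neither result has had a counterpart for \eqref{PE}.

This article gives a well-posedness theorem together with a matching optimality theorem. Two integrals over vertical lines enter \eqref{PE}. One defines $w$, and the other, the integral of $v\otimes v$, determines the pressure. The quantities that control them and are invariant under \eqref{scaling} are
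\begin{equation}\label{two}
t^{1/2}\|w(t)\|_{L^\infty}\qquad\text{and}\qquad t^{1/4}\|v(t)\|_{L^\infty(L^2)} .
\end{equation}
Let $X$ consist of the data for which both are bounded along the linear flow. Theorem~\ref{thm1} gives global well-posedness in $X$, under (N) and under (D), if the second quantity is small as $t\to0$ in terms of the first. No Carleson condition is needed, because \eqref{two} bounds $u\otimes v$ by the integrable function $t^{-3/4}$. Theorem~\ref{thm2} shows under (N) that $X$ cannot be enlarged within the critical class without losing uniformly continuous dependence on the data.

The iteration is of the kind used in \cite{Ka,Gi,G}, but the term $\partial_z(wv)$ is not treated as a perturbation. The vertical primitive of $v$ solves a transport-diffusion equation, and its squared $L^2(J)$-norm satisfies a scalar parabolic inequality in $x$ in which the drift enters only through $\partial_zw=-\dv v$. This allows the first quantity in \eqref{two} to be large.

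The same argument applies to the Navier--Stokes equations in a layer of aspect ratio $\ve$ with vertical viscosity $\ve^2$, from which \eqref{PE} is derived \cite{AG}. For these equations, global regularity for small $\ve$ and strong convergence to \eqref{PE} are known for data having derivatives bounded uniformly in $\ve$; see Li and Titi \cite{LT19} and \cite{Fetal,FK}, and \cite{Le} for small data. Theorem~\ref{thm3} requires no derivatives and allows ill-prepared data. It is an analogue, in the hydrostatic regime, of the thin domain theorem of Raugel and Sell \cite{RS}.

We note the limits of these results. Maximality concerns uniformly continuous dependence, which is what a contraction argument produces. It does not exclude uniqueness or continuous dependence in classes not contained in $X$. The exponent $11$ in \eqref{small} is not meant to be optimal, and we make no claim about data violating \eqref{small}.

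Section~\ref{s2} states the results. Sections~\ref{s3} and \ref{s4} contain estimates for the heat and hydrostatic Stokes semigroups. Section~\ref{s5} treats the linear problem with a large vertical velocity, and Section~\ref{s6} completes the proofs.

\section{Preliminaries and main results}\label{s2}

We write
\[
\|f\|_{\infty,p}=\operatorname*{ess\,sup}_x\|f(x,\cdot)\|_{L^p(J)},\qquad
[f]_p=\operatorname*{ess\,sup}_{x\ne y}\frac{\|f(x,\cdot)-f(y,\cdot)\|_{L^p(J)}}{|x-y|^{1/2}} .
\]
Let $\bar f$ be the vertical average of $f$, and set
\[
P_0f=f-\bar f,\qquad Q=\nabla_H\Delta_H^{-1}\dv,\qquad \PP f=f-Q\bar f,\qquad Wf=-\int_0^z\dv f\,dz'.
\]
A field $f$ is \emph{solenoidal} if $\dv\bar f=0$. This is indicated by a subscript $\sigma$. The constraints in \eqref{PE} say that $v$ is solenoidal and $w=Wv$.

Let $V=H^1\cap L^2_\sigma$, with the condition $v|_{z=0}=0$ added under (D). Let $A$ be the self-adjoint operator in $L^2_\sigma$ given by the form $\|\nabla v\|_2^2$ on $V$. The \emph{hydrostatic Stokes semigroup} $S(t)=e^{-tA}$ extends to the dual space $V'$. For $F\in L^2$ we understand $\partial_zF$ as the functional $\varphi\mapsto-\int F\cdot\partial_z\varphi$. This is the usual derivative when $F$ is regular and vanishes on $\partial\Omega$, as $wv$ does. Under (N) we extend $v$ evenly and $w$ oddly to $\T^3$. Then $S(t)$ is the heat semigroup, and it commutes with $W$.

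We use the following known result \cite{CT,KZ,HK,Gan}.
\begin{itemize}
\item[(G)] Under (N) or (D), each $a\in V$ gives a unique strong solution $v\in C([0,\infty);V)\cap L^2_{loc}([0,\infty);H^2)$ of \eqref{PE}. It is smooth on $\overline\Omega\times(0,\infty)$ and depends continuously on $a$ in $C([0,T];V)$ for every $T$.
\end{itemize}

For $a\in V'$ put
\[
\kappa_T(a)=\sup_{0<t\le T}t^{1/4}\|S(t)a\|_{\infty,2},\qquad
\Lambda_T(a)=\sup_{0<t\le T}t^{1/2}\|WS(t)a\|_\infty ,
\]
and let $\kappa_0(a)$, $\Lambda_0(a)$ be their limits as $T\to0$. We define the Banach space
\[
X=\{a\in V':\ \|a\|_X:=\kappa_1(a)+\Lambda_1(a)<\infty\}
\]
and its closed subspace $X_\flat=\{a\in X:\kappa_0(a)=0\}$. Further, let
\[
|f|_t=\|f\|_{\infty,2}+t^{1/4}\|f\|_\infty+t^{1/4}[f]_2 ,
\]
and let $E_T$ and $Z_T$ be the spaces of measurable functions on $\Omega\times(0,T)$ with finite norms
\[
\|v\|_E=\sup_{0<t<T}t^{1/4}|v(t)|_t,\qquad \|w\|_Z=\sup_{0<t<T}t^{1/2}\|w(t)\|_\infty .
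\]
We also write $\|v\|_*=\sup_{0<t<T}t^{1/4}\|v(t)\|_{\infty,2}$. A \emph{mild solution} on $(0,T)$ is a function $v\in E_T$ with $Wv\in Z_T$ and
\begin{equation}\label{mild}
v=S(\cdot)a-\cH(v,v)-\cV(Wv,v),
\end{equation}
where
\[
\cH(v,v')(t)=\int_0^tS(t-s)\PP\dv(v\otimes v')\,ds,\qquad
\cV(w,v)(t)=\int_0^tS(t-s)\PP\partial_z(wv)\,ds .
\]

\begin{theorem}[Global well-posedness]\label{thm1}
There are constants $\delta_0,\delta_1>0$ such that the following holds under {\rm(N)} and under {\rm(D)}. If $a\in X$ and
\begin{equation}\label{small}
\kappa_0(a)\,(1+\Lambda_0(a))^{11}<\delta_0,
\end{equation}
then \eqref{PE} has, on every interval $(0,T)$, exactly one mild solution with
\begin{equation}\label{class}
\limsup_{t\to0}t^{1/4}\|v(t)\|_{\infty,2}<\delta_1(1+\Lambda_0(a))^{-6}.
\end{equation}
It is a classical solution, smooth on $\overline\Omega\times(0,\infty)$. Condition \eqref{small} defines an open neighbourhood of $X_\flat$ in $X$, on which $a\mapsto v$ is real analytic with values in $E_T\cap L^\infty(0,T;X)$ for every $T$.
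\end{theorem}

The next proposition shows that this contains the global result of \cite{G}, now also under (D), and that it reaches distributions which are not measures.

\begin{proposition}\label{examples}
\begin{enumerate}
\item[a)] $L^\infty_\sigma(L^1)\subset X$. If $a=a_1+a_2$ with $a_1\in BUC_\sigma(L^1)$, then $\kappa_0(a)+\Lambda_0(a)\le C\|a_2\|_{\infty,1}$. Moreover $L^\infty_\sigma(L^p)\subset X_\flat$ for $p>1$.
\item[b)] Under {\rm(N)}, $X_\flat$ contains every solenoidal $a\in B^{2/p}_{p,\infty}(\T^3)$, $1<p\le\infty$. It also contains every solenoidal $a\in B^{-s}_{\infty,\infty}(\T^3)$, $0<s<1/2$, with $Wa\in B^{-1}_{\infty,\infty}(\T^3)$.
\end{enumerate}
\end{proposition}

For the second result assume (N). Let $\Phi_t(a)$ be the solution at time $t$ with datum $a\in C^\infty_\sigma$, the space of smooth, even, solenoidal fields on $\T^3$. We call a norm $\|\cdot\|_Y$ on $C^\infty_\sigma$ \emph{critical} if it dominates
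\[
\|a\|_{B^{-1}_{\infty,\infty}}=\sup_{0<t\le1}t^{1/2}\|S(t)a\|_\infty .
\]
The name reflects the classical fact that every space of distributions on $\R^3$ that is invariant under translations and under \eqref{scaling} embeds into $\dot B^{-1}_{\infty,\infty}$; see \cite{LR}.

\begin{theorem}[Maximality]\label{thm2}
Let $\|\cdot\|_Y$ be a critical norm with $\|\cdot\|_Y\le C\|\cdot\|_X$. Suppose that, for some $\rho,T>0$, the map $a\mapsto\Phi_\cdot(a)$ is uniformly continuous from $\{a\in C^\infty_\sigma:\|a\|_Y\le\rho\}$, with the metric of $Y$, into $L^\infty(0,T;Y)$. Then $\|\cdot\|_Y$ is equivalent to $\|\cdot\|_X$.
\end{theorem}

The norm of $X$ itself satisfies these hypotheses. The theorem rules out, for instance, the norm $\|a\|_{BMO^{-1}}$ and the norm $\kappa_1(a)$ alone.

Finally, consider in $\T^2\times(0,\ve\pi)$ the Navier--Stokes equations
\begin{equation}\label{NS}
\partial_tU+U\cdot\nabla U-\Delta_HU-\ve^2\partial_3^2U+\nabla p=0,\qquad\operatorname{div}U=0,
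\end{equation}
with $U_3=\partial_3U_1=\partial_3U_2=0$ on the boundary. We use the variable $z=x_3/\ve$ and extend to $\T^3$. Then $U=(v,\ve w)$ with $w=Wv$, and with $u=(v,w)$,
\begin{equation}\label{SNS}
\partial_tU+u\cdot\nabla U-\Delta U+(\nabla_Hp,\ve^{-1}\partial_zp)=0 .
\end{equation}
For $U_0=(a,\ve Wa)$ we define $\kappa_T(U_0)$ as above, with the heat semigroup of $\T^3$.

\begin{theorem}[Navier--Stokes equations]\label{thm3}
For $T\in(0,1]$ and $L\ge1$ there is $\ve_*=\ve_*(T,L)>0$ with the following property. If $\ve\le\ve_*$ and $U_0=(a,\ve Wa)$ is bounded and satisfies
\begin{equation}\label{NSdata}
1+\Lambda_T(a)\le L,\qquad \kappa_T(U_0)L^{11}\le\delta_0/2,
\end{equation}
then the solution of \eqref{SNS} is global and smooth for $t>0$. If $\ve_n\to0$, the data $(a_n,\ve_nWa_n)$ are bounded and satisfy \eqref{NSdata}, and $a_n\to a$ as distributions, then $v_n\to v$ in $C_{loc}((0,\infty);H^1)$, where $v$ is the solution of Theorem~\ref{thm1}.
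\end{theorem}

\begin{corollary}\label{cor}
For every $M\ge1$ there are $\ve_*,c>0$ such that, for $\ve\le\ve_*$, every divergence free datum that is tangent to the boundary and satisfies
\[
\|(U_{0,1},U_{0,2})\|_\infty\le M,\qquad \|U_{0,3}\|_\infty\le c/\ve
\]
generates a global smooth solution of \eqref{NS}. In particular this holds whenever $\|U_0\|_\infty\le M$.
\end{corollary}

\section{Anisotropic estimates for the heat semigroup}\label{s3}

In Sections~\ref{s3} and \ref{s4}, times range over a fixed bounded interval, on which the constants may depend. We begin with the horizontal variables. The first lemma is the classical bound for the Oseen kernel in vector-valued form; compare \cite[Section 4]{G}.

\begin{lemma}\label{hor}
Let $B_1,B_2$ be Banach spaces. Let $\mu$ be a smooth function on $\R^2\setminus\{0\}$ whose values are bounded operators from $B_1$ to $B_2$, with $\|\partial^\gamma\mu(k)\|\le C_\gamma|k|^{-|\gamma|}$. Then for $j\ge1$
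\[
\|\nabla_H^j\mu(D)e^{t\Delta_H}f\|_{L^\infty(B_2)}\le C\min\big\{t^{-j/2}\|f\|_{L^\infty(B_1)},\ t^{1/4-j/2}[f]_{C^{1/2}(B_1)}\big\}.
\]
Moreover, $Qe^{t\Delta_H}$ has norm at most $C(1+|\log t|)$ on $L^\infty(\T^2;B_1^2)$.
\end{lemma}

\begin{proof}
Regard $f$ as a periodic function on $\R^2$. After integration by parts, the piece of the symbol with $|k|\sim2^l$ has a kernel bounded by
\[
C2^{l(2+j)}e^{-c4^lt}(1+2^l|x|)^{-3-j}.
\]
Summing over $l\in\mathbb Z$ gives a kernel with integral zero that is bounded by $C(\sqrt t+|x|)^{-2-j}$. Both estimates follow. For the last claim use $Qe^{t\Delta_H}=-\int_t^\infty\nabla_H\dv e^{s\Delta_H}ds$ and the bound $Cs^{-1}e^{-s/2}$ for the integrand on the torus.
\end{proof}

We will combine this with the inequality $[f]_2\le C\|f\|_{\infty,2}^{1/2}\|\nabla_Hf\|_{\infty,2}^{1/2}$.

Let $\Delta_z$ be the Laplacian on $J$ with the boundary conditions of $v$. Let $\Delta_z'$ be the one with Dirichlet and Neumann conditions interchanged. Then $e^{t\Delta_z}\partial_z=\partial_ze^{t\Delta'_z}$. By reflection, both semigroups are restrictions of a periodic heat semigroup. Hence, for $1\le p\le q\le\infty$ and for the indicator function $\chi$ of any subinterval of $J$,
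\begin{equation}\label{ver}
\begin{gathered}
\|e^{t\Delta_z}g\|_q+t^{1/2}\|\partial_ze^{t\Delta_z}g\|_q+t^{1/2}\|e^{t\Delta_z}\partial_zg\|_q\le Ct^{-\frac12(\frac1p-\frac1q)}\|g\|_p,\\
\|\partial_ze^{t\Delta_z}\chi\|_2\le Ct^{-1/4}.
\end{gathered}
\end{equation}
We put $e^{t\Delta}=e^{t\Delta_H}e^{t\Delta_z}$.

The next lemma is used only for Theorem~\ref{thm3}. Let $m$ be the vertical frequency, $\zeta=\ve k$ and $\xi=(\zeta,m)$.

\begin{lemma}\label{mult}
Let $\mu(\xi)$ be one of the functions $1$, $\zeta_i\zeta_j/|\xi|^2$, $m^2/|\xi|^2$, $\zeta_im/|\xi|^2$. Consider the vertical Fourier multipliers
\[
\mu(\ve k,m):L^2(\T)\to L^2(\T),\qquad 1_{m\neq0}\,m^{-1}\mu(\ve k,m):L^1(\T)\to L^\infty(\T).
\]
As functions of $k$, they satisfy the hypothesis of Lemma~\ref{hor} uniformly in $\ve$.
\end{lemma}

\begin{proof}
We have $|k|^{|\gamma|}\partial_k^\gamma[\mu(\ve k,m)]=\mu_\gamma(\xi)$ with $\mu_\gamma=|\zeta|^{|\gamma|}\partial_\zeta^\gamma\mu$. This function is bounded, so Plancherel's theorem gives the first claim. For the second we must bound $\sum_{m\ne0}m^{-1}\mu_\gamma e^{imz}$ uniformly. Note that $\int_\R|\zeta||\xi|^{-2}dm=\pi$.

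In the last case $|m^{-1}\mu_\gamma|\le C|\zeta||\xi|^{-2}$, so the series converges absolutely with a uniform bound. In the other cases $\mu_\gamma$ is even in $m$ and $|\partial_m\mu_\gamma|\le C|\zeta||\xi|^{-2}$, so it has uniformly bounded variation in $m$. The partial sums of $\sum m^{-1}\sin mz$ are uniformly bounded, and summation by parts concludes the proof.
\end{proof}

\section{Estimates for the hydrostatic Stokes semigroup}\label{s4}

Consider the form $\|g'\|_2^2$ on the mean-zero functions in $H^1(J)$, with $g(0)=0$ under (D). Let $\Theta(t)$ be the associated semigroup, composed with $P_0$, and put $R(t)=\Theta(t)-e^{t\Delta_z}$. These operators are self-adjoint on $L^2(J)$. The orthogonal splitting $L^2_\sigma=(I-Q)L^2\oplus QP_0L^2$ reduces the form of $A$. Therefore
\begin{equation}\label{rep}
S(t)\PP=e^{t\Delta}+Qe^{t\Delta_H}R(t),\qquad WS(t)\PP=-\dv e^{t\Delta_H}\int_0^z\Theta(t).
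\end{equation}
As in \cite{Ghinf}, the effect of the pressure is a boundary term of lower order.

\begin{lemma}\label{oneD}
For $g\in L^2(J)$,
\begin{gather}
\|R(t)g\|_\infty+t^{-1/4}\|R(t)P_0g\|_\infty\le C\|g\|_2,\qquad \|R(t)g\|_2\le C\|g\|_1,\label{R1}\\
t^{1/4}\|R(t)\partial_zg\|_2+t^{5/8}\|R(t)\partial_zg\|_\infty\le C\|g\|_2,\label{R2}\\
\Big\|\int_0^z\Theta(t)g\Big\|_\infty\le C\|g\|_1,\qquad \Big\|\int_0^z\Theta(t)\partial_zg\Big\|_\infty\le Ct^{-1/4}\|g\|_2 .\label{R3}
\end{gather}
\end{lemma}

\begin{proof}
The function $f=\Theta(t)g$ satisfies the boundary conditions of $\Delta_z$ and solves $f_t-f_{zz}=c(t)$. Averaging gives $c=f_z(0)/\pi$. Since $f_z(\pi)=0$, we have $|c|^2\le C\|f_z\|_2\|f_{zz}\|_2$, and hence $\|f_{zz}\|_2\le C(\|f_t\|_2+\|f_z\|_2)$. The spectral theorem now yields $|c(t)|\le Ct^{-3/4}\|g\|_2$.

By Duhamel's formula,
\[
R(t)g=-\bar g\,e^{t\Delta_z}1+\int_0^tc(s)\,e^{(t-s)\Delta_z}1\,ds .
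\]
This gives the first part of \eqref{R1}, and the second follows by duality. By \eqref{ver} it also gives $\|\partial_zR(t)g\|_2\le Ct^{-1/4}\|g\|_2$, whose dual is the $L^2$-bound in \eqref{R2}. Each of the two semigroups satisfies $\|\partial_z(\cdot)\partial_z\|_{L^2\to L^2}\le C/t$. The $L^\infty$-bound in \eqref{R2} therefore follows from $\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^1}$.

Finally, for $\chi=1_{(0,z)}$ these estimates and \eqref{ver} give $\|\Theta(t)\chi\|_\infty\le C$ and $\|\partial_z\Theta(t)\chi\|_2\le Ct^{-1/4}$. This is \eqref{R3} by duality.
\end{proof}

\begin{proposition}\label{lin}
The following estimates hold.
\begin{enumerate}
\item[(i)] $|e^{t\Delta}\partial_zF|_t+|S(t)\PP\dv F|_t\le Ct^{-1/2}\|F\|_{\infty,2}$.
\item[(ii)] $|S(t)\PP\partial_zF-e^{t\Delta}\partial_zF|_t\le Ct^{-7/16}\|F\|_{\infty,2}$. Under {\rm(N)} the left side is zero.
\item[(iii)] $\|WS(t)\PP\partial_zF\|_\infty\le Ct^{-3/4}\|F\|_{\infty,2}$ and $\|WS(t)\PP\dv F\|_\infty\le Ct^{-3/4}[F]_1$.
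\item[(iv)] $|S(t)f|_t+t^{3/4}\|\dv S(t)f\|_\infty\le C\|f\|_{\infty,2}$ for solenoidal $f$.
\item[(v)] $\|WS(t)\PP f\|_\infty\le Ct^{-1/2}\|f\|_{\infty,1}$, and for $1\le p\le2$
\[
\|S(t)\PP f\|_{\infty,2}\le C\big(t^{-\frac12(\frac1p-\frac12)}+|\log t|\big)\|f\|_{\infty,p}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Each term in \eqref{rep} is the product of a horizontal and a vertical operator. We apply Lemma~\ref{hor} to the first, and \eqref{ver} or Lemma~\ref{oneD} to the second.

In (i), $Q$ is accompanied by a horizontal derivative, and we use \eqref{R1}. In (ii), \eqref{R2} gives the bound $C(1+|\log t|)t^{-3/8}\|F\|_{\infty,2}$. Under (N) we have $R(t)g=-\bar g$, so $R(t)\partial_z=0$. Assertion (iii) follows from \eqref{R3}, using the H\"older form of Lemma~\ref{hor} with $j=2$ for the second estimate. In (iv) we have $Qf=QP_0f$, so the factor $t^{1/4}$ in \eqref{R1} absorbs the logarithm. Assertion (v) follows from \eqref{R3} and \eqref{R1}.
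\end{proof}

Applying (iv) to $f=S(t/2)a$ gives
\begin{equation}\label{free}
\|S(\cdot)a\|_{E_T}+\sup_{0<t\le T}t\|\partial_zWS(t)a\|_\infty\le C\kappa_T(a).
\end{equation}
By (iv) and (v), $S(t)$ is also bounded on $X$, uniformly on bounded time intervals. Let $\cV_0$ be defined like $\cV$, with $e^{(t-s)\Delta}$ in place of $S(t-s)\PP$.

\begin{proposition}\label{bil}
On $(0,T)$ we have
\begin{align*}
\|\cH(v,v')\|_E+\|W\cH(v,v')\|_Z&\le C(\|v\|_E\|v'\|_*+\|v\|_*\|v'\|_E),\\
\|\cV(w,v)\|_E+\|\cV_0(w,v)\|_E+\|W\cV(w,v)\|_Z&\le C\|w\|_Z\|v\|_*,\\
\|\cV(w,v)-\cV_0(w,v)\|_E&\le CT^{1/16}\|w\|_Z\|v\|_* .
\end{align*}
The first two right-hand sides also bound $\cH(v,v')$ and $\cV(w,v)$, respectively, in $L^\infty(0,T;X)$.
\end{proposition}

\begin{proof}
At time $s$, each of $\|v\otimes v'\|_{\infty,2}$, $[v\otimes v']_1$ and $\|wv\|_{\infty,2}$ is at most $s^{-3/4}$ times the corresponding product of norms. Also $|f|_t\le t^{1/4}(t-s)^{-1/4}|f|_{t-s}$. The first two estimates thus follow from Proposition~\ref{lin} (i)--(iii) and
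\[
\int_0^t(t-s)^{-3/4}s^{-3/4}ds=Ct^{-1/2}.
\]
In the third, the exponent of $t-s$ is $-11/16$. For the last claim note that
\[
S(\tau)\cV(w,v)(t)=\cV(w,1_{(0,t)}v)(t+\tau),
\]
and likewise for $\cH$.
\end{proof}

\section{The linear problem with a large vertical velocity}\label{s5}

In this section $T\le1$. We fix a smooth $w_0\in Z_T$ that vanishes on $\partial\Omega$ and satisfies
\begin{equation}\label{drift}
1+\|w_0\|_Z\le L,\qquad \|\partial_zw_0(t)\|_\infty\le\frac1{4t}\quad(0<t<T).
\end{equation}
The operator $\cV_0(w_0,\cdot)$ has norm of order $L$, however small $T$ is, so its norm gives no information on the invertibility of $I+\cV_0(w_0,\cdot)$.

\begin{lemma}\label{key}
The operator $I+\cV_0(w_0,\cdot)$ is invertible on $E_T$, and its inverse has norm at most $CL^4$.
\end{lemma}

\begin{proof}
The function $\theta w_0$ satisfies \eqref{drift} for every $\theta\in[0,1]$. By the method of continuity, it is therefore enough to show $\|f\|_E\le CL^4\|g\|_E$ whenever $f\in E_T$ and $f+\cV_0(w_0,f)=g$. Put
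\[
\psi(t)=\int_0^te^{(t-s)\Delta_H}e^{(t-s)\Delta_z'}(w_0f)(s)\,ds .
\]
Then $f=g-\partial_z\psi$, and so
\[
\partial_t\psi-\Delta\psi+w_0\partial_z\psi=w_0g .
\]
Since $w_0f$ is bounded away from $t=0$, the derivatives in this equation belong to $L^2$ locally in $t>0$.

Let $e(x,t)=\int_J|\psi|^2dz$. Directly from the definition of $\psi$, the number $K=\sup_{x,t}t^{-1/2}e(x,t)$ is finite. Multiply the equation by $2\psi$ and integrate in $z$. The boundary terms vanish, and $-\int_Jw_0\partial_z|\psi|^2=\int_J(\partial_zw_0)|\psi|^2$. By \eqref{drift},
\[
\partial_te-\Delta_He\le\frac e{4t}+2L\|g\|_*t^{-3/4}e^{1/2}
\le\Big(\frac K4+2L\|g\|_*K^{1/2}\Big)t^{-1/2}.
\]
As $e\to0$ uniformly for $t\to0$, the maximum principle gives $K\le K/2+4L\|g\|_*K^{1/2}$. Hence
\begin{equation}\label{psi}
\|\psi(t)\|_{\infty,2}\le8L\|g\|_*t^{1/4}.
\end{equation}

On the other hand, the definition of $\psi$ gives
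\[
\|(-\Delta'_z)^{3/4}\psi(t)\|_{\infty,2}\le CL\|f\|_*\int_0^t(t-s)^{-3/4}s^{-3/4}ds=CL\|f\|_*t^{-1/2}.
\]
For each $x$ we have $\|\partial_z\psi\|_2\le\|\psi\|_2^{1/3}\|(-\Delta'_z)^{3/4}\psi\|_2^{2/3}$. Together with \eqref{psi} this yields
\[
\|f\|_*\le\|g\|_*+CL\|g\|_*^{1/3}\|f\|_*^{2/3},
\]
so $\|f\|_*\le CL^3\|g\|_*$. By Proposition~\ref{bil}, $\|f\|_E\le\|g\|_E+CL\|f\|_*\le CL^4\|g\|_E$.
\end{proof}

\begin{proposition}\label{Lop}
There is $c_0>0$ such that for $T\le c_0L^{-80}$ the operator
\[
\cL(v,\omega)=\big(v+\cV(w_0,v),\ \omega+W\cV(w_0,v)\big)
\]
is invertible on $E_T\times Z_T$, with $\|\cL^{-1}\|\le CL^5$. Under {\rm(N)} this holds for all $T\le1$.
\end{proposition}

\begin{proof}
The difference $\cV(w_0,\cdot)-\cV_0(w_0,\cdot)$ has norm at most $CLT^{1/16}$, and it is zero under (N). By Lemma~\ref{key} and a Neumann series, the first equation determines $v$ with a loss $CL^4$. The second then determines $\omega$ with a further loss $CL$.
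\end{proof}

\section{Proof of main results}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: local existence.} Let $w_0=WS(\cdot)a$, $L=1+\Lambda_T(a)$ and $\kappa=\kappa_T(a)$. By \eqref{small}, for all small $T$ we have $\kappa L^{11}<\delta_0$ and $T\le c_0L^{-80}$. If $\delta_0$ is small, \eqref{free} implies \eqref{drift}.

For $\mathbf v=(v,\omega)$ and $\mathbf v'=(v',\omega')$ put
\[
\cQ(\mathbf v,\mathbf v')=(q,Wq),\qquad q=\cH(v,v')+\cV(\omega,v').
\]
Then $v$ is a mild solution with $Wv=w_0+\omega$ if and only if
\begin{equation}\label{fix}
\cL\mathbf v+\cQ(\mathbf v,\mathbf v)=(S(\cdot)a,0).
\end{equation}
Indeed, applying $W$ to the first component of \eqref{fix} and comparing with the second gives $Wv=w_0+\omega$.

Choose $C_0$ such that $\|\cL^{-1}\|\le C_0L^5$, $\|\cQ\|\le C_0$ and $\|S(\cdot)a\|_E\le C_0\kappa$. Let $\rho=(4C_0^2L^5)^{-1}$. For small $\delta_0$ we have $C_0^2L^5\kappa\le\rho/2$. The map
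\[
\mathbf v\mapsto\cL^{-1}\big((S(\cdot)a,0)-\cQ(\mathbf v,\mathbf v)\big)
\]
is then a contraction of the closed ball of radius $\rho$. Its fixed point satisfies
\begin{equation}\label{size}
\|\mathbf v\|\le2C_0^2L^5\kappa<2C_0^2\delta_0L^{-6}.
\end{equation}
This gives \eqref{class} if $2C_0^2\delta_0\le\delta_1$.

\emph{Step 2: regularity and continuation.} For any mild solution, $u=(v,Wv)$ is bounded on $(\tau,T)$ for each $\tau>0$. The nonlinear term therefore lies in $L^2(\tau,T;V')$, and so $v\in L^2(\tau,T;V)$. The nonlinear term then equals $\PP(u\cdot\nabla v)$, which belongs to $L^2(\tau,T;L^2)$. By maximal $L^2$-regularity, $v$ is a strong solution for positive times. By (G) it is smooth and extends uniquely to all $t>0$. The extension is again a mild solution.

\emph{Step 3: uniqueness.} Let $v$ be a mild solution satisfying \eqref{class}. Take $T$ so small that Step 1 applies and $\|v\|_*<\delta_1L^{-6}$. With $\omega=Wv-w_0$, equation \eqref{mild} and Proposition~\ref{bil} give
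\[
\|\mathbf v\|\le C\kappa+C\|v\|_*(\|\mathbf v\|+L).
\]
Hence $\|\mathbf v\|\le2C\kappa+2C\delta_1L^{-5}\le\rho$, provided we choose first $\delta_1$ and then $\delta_0$ small. So $\mathbf v$ is the fixed point of Step 1 on $(0,T)$. By Step 2 the two solutions agree at later times as well.

\emph{Step 4: dependence on the data.} The seminorms $\kappa_0,\Lambda_0$ are continuous on $X$, so \eqref{small} is an open condition. Keep $w_0$ fixed and let $F(\mathbf v)$ be the left side of \eqref{fix}. The equation for a nearby datum $a'$ reads
\[
F(\mathbf v')=\big(S(\cdot)a',\,WS(\cdot)(a'-a)\big).
\]
On $(0,T)$ the derivative $DF(\mathbf v)$ is invertible, because it differs from $\cL$ by an operator of norm at most $2C_0\rho=(2C_0L^5)^{-1}$. On any longer interval, $DF(\mathbf v)-I$ is a Volterra operator whose kernel is bounded by $C(t-s)^{-3/4}$ for $s\ge T$. So $DF(\mathbf v)$ is invertible there too.

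The inverse function theorem for analytic maps provides an analytic branch $a'\mapsto\mathbf v'$. For $a'$ near $a$ this branch satisfies the strict inequality \eqref{class}, so it consists of the solutions already constructed. Analyticity in $L^\infty(0,T;X)$ follows from \eqref{mild} and the last claim of Proposition~\ref{bil}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
Proposition~\ref{lin} (v) gives $\|\PP f\|_X\le C\|f\|_{\infty,1}$, and $\kappa_0(\PP f)=0$ for $f\in L^\infty(L^p)$ with $p>1$. For smooth $f$, \eqref{rep} and \eqref{R3} show that $WS(t)\PP f$ is bounded, so $\Lambda_0(\PP f)=0$. Smooth functions are dense in $BUC(L^1)$, and a) follows.

Let $a\in B^{2/p}_{p,\infty}$. By Bernstein's inequality in $x$, the dyadic blocks of $a$ are bounded in $L^\infty(L^p)$. Hence
\[
\|S(t)a\|_{\infty,p}\le C(1+|\log t|),\qquad \|\nabla S(t)a\|_{\infty,p}\le Ct^{-1/2}.
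\]
The second bound controls $\Lambda_1(a)$. The first, with \eqref{ver}, gives $\kappa_0(a)=0$ since $p>1$. The last assertion of b) is the heat semigroup characterization of negative Besov spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Testing the solution map on its second Picard iterate is a familiar device; see \cite{BP,Ge}. Here we let a fixed datum interact with suitably chosen test fields.

We may assume $T\le1$. Call a sequence in $C^\infty_\sigma$ \emph{null} if it is bounded in $X$ and tends to zero in $Y$. If the two norms were not equivalent, there would be a null sequence with $\|a_n\|_X=1$. So it suffices to show that every null sequence $(a_n)$ tends to zero in $X$.

\emph{Step 1: operations on null sequences.} Put
\begin{align*}
N(a,b)&=\PP\big[\dv(a\otimes b+b\otimes a)+\partial_z\big((Wa)b+(Wb)a\big)\big],\\
\cB_t(a,b)&=-\int_0^tS(t-s)N(S(s)a,S(s)b)\,ds .
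\end{align*}
For small $\|a\|_X$, Picard iteration of \eqref{mild} converges on $(0,1)$ by Proposition~\ref{bil}. It gives, in $X$ and uniformly in $t\le1$,
\[
\Phi_t(a)=S(t)a+\tfrac12\cB_t(a,a)+O(\|a\|_X^3),\qquad\|\cB_t(a,b)\|_X\le C\|a\|_X\|b\|_X .
\]
Let $(b_n)\subset C^\infty_\sigma$ be bounded in $X$ and let $0<t_n\le T$. For small $\delta>0$,
\begin{align*}
\Phi_{t_n}(\delta a_n)&=\delta S(t_n)a_n+O(\delta^2),\\
\Phi_{t_n}(\delta a_n+\delta b_n)-\Phi_{t_n}(\delta b_n)-\Phi_{t_n}(\delta a_n)&=\delta^2\cB_{t_n}(a_n,b_n)+O(\delta^3).
\end{align*}
These expansions hold in $X$, hence in $Y$. By uniform continuity the left sides tend to zero in $Y$ as $n\to\infty$. Letting then $\delta\to0$, we see that $S(t_n)a_n$ and $\cB_{t_n}(a_n,b_n)$ are null sequences.

\emph{Step 2: removing the time integral.} Let $r=r_n\in(0,\sqrt T]$ be arbitrary. From now on we often omit $n$, and $o(\cdot)$ refers to $n\to\infty$. Call a sequence $(b_n)\subset C^\infty_\sigma$ \emph{admissible} if it is bounded in $X$ and, for all $j\ge0$,
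\[
\|\nabla^jb\|_{\infty,2}\le C_jr^{-1/2-j},\qquad \|\nabla^jWb\|_\infty\le C_jr^{-1-j}.
\]
Then also $\|\nabla^jb\|_\infty\le C_jr^{-1-j}$. The sequence $a'=S(r^2)a_n$ is admissible and null. Since $Y$ is critical,
\begin{equation}\label{o1}
\|\nabla^ja'\|_\infty=o(r^{-1-j}).
\end{equation}

Let $\ell$ be one of the operators $r\partial_z$ and $W$. We have $\partial_z\PP=\partial_z$ and
\begin{equation}\label{WN}
WN(a',b)=-2\int_0^zP_0\dv\dv(a'\otimes b)\,dz'-\dv\big((Wa')b+(Wb)a'\big).
\end{equation}
For admissible $b$, the product rule gives $\|\nabla^j\ell N(a',b)\|_\infty\le C_jr^{-3-j}$. Admissibility is preserved by $S(s)$, $s\le 1$, and the pointwise bounds are preserved by $r^2\Delta$. Consequently
\[
G(s,\tau)=\ell S(\tau)N(S(s)a',S(s)b)\quad\text{satisfies}\quad\|\partial_sG\|_\infty+\|\partial_\tau G\|_\infty\le Cr^{-5}.
\]
Fix $\eta\in(0,1)$ and let $c_n=\cB_{\eta r^2}(a',b)$, which is null by Step 1. Since
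\[
\ell S(\eta r^2)c_n=-\int_0^{\eta r^2}G(s,2\eta r^2-s)\,ds,
\]
we obtain
\begin{equation}\label{taylor}
r^3\|\ell N(a',b)\|_\infty\le\eta^{-1}r\|\ell S(\eta r^2)c_n\|_\infty+C\eta .
\end{equation}

\emph{Step 3: the vertical velocity.} Take $\ell=r\partial_z$. Since $Y$ is critical, the first term on the right of \eqref{taylor} tends to zero. As $\eta$ is arbitrary, $\|\partial_zN(a',b)\|_\infty=o(r^{-4})$ for every admissible $b$.

Let $(x_0,z_0)\in\overline\Omega$ be a point where $|Wa'|$ is maximal. If $z_0$ is within distance $r$ of $\partial J$, then $|Wa'(x_0,z_0)|\le r\|\dv a'\|_\infty=o(r^{-1})$. Otherwise choose
\[
b=e_1r^{-1}\phi((z-z_0)/r),\qquad \phi\in C_c^\infty(-1,1),\quad\phi''(0)=1,
\]
extended evenly in $z$. This field is admissible by Proposition~\ref{examples}, and $Wb=0$. Because $\partial_zWa'=-\dv a'$, \eqref{o1} gives
\[
\partial_zN(a',b)=(Wa')\,\partial_z^2b+o(r^{-4}).
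\]
Evaluating at $(x_0,z_0)$ again yields $r\|Wa'\|_\infty\to0$. The scales $r_n$ were arbitrary, and the times $t\in[T,1]$ are controlled by $\|a_n\|_{B^{-1}_{\infty,\infty}}$. We conclude that
\begin{equation}\label{o2}
\Lambda_1(a_n)\to0\quad\text{for every null sequence.}
\end{equation}

\emph{Step 4: the vertical $L^2$-norm.} Take $\ell=W$. Applying \eqref{o2} to $(c_n)$ in \eqref{taylor}, we get $\|WN(a',b)\|_\infty=o(r^{-3})$. By \eqref{o1} and \eqref{o2}, the last term of \eqref{WN} is $o(r^{-3})$ as well. Suppose that $b$ vanishes for $z\in[2\pi/3,\pi]$ or for $z\in[0,\pi/3]$. Evaluating \eqref{WN} at $z=2\pi/3$ or $z=\pi/3$, respectively, gives
\begin{equation}\label{o3}
\sup_x\Big|\int_J\dv\dv(a'\otimes b)\,dz\Big|=o(r^{-3}).
\end{equation}

Let $x_0=x_{0,n}$ be arbitrary, $y=x-x_0$, $\nu=\lceil1/r\rceil$ and $\{i,j\}=\{1,2\}$. Let $\gamma(z)$ satisfy $\|\gamma^{(l)}\|_2\le C_lr^{-1/2-l}$ for all $l$. Consider the three fields
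\[
e_i\cos(\nu y_j)\gamma,\qquad e_i\sin(\nu y_j)\gamma,\qquad e_i\big(\cos\nu y_i-\cos2\nu y_i\big)\,r\gamma',
\]
where $\gamma$ is even in the first two and odd in the third. They are solenoidal. The first two have $Wb=0$, and the third has $|Wb|\le C\|\gamma\|_\infty\le Cr^{-1}$. The horizontal heat flow damps them at least by the factor $e^{-\nu^2t}$. Hence they are admissible. Splitting $\gamma$ by a fixed even partition of unity, we see that \eqref{o3} holds for all three.

At $x=x_0$, the integrand in \eqref{o3} equals, respectively,
\[
\gamma\,\partial_i\dv a',\qquad \nu\gamma\,\partial_ia'_j,\qquad 3\nu^2r\gamma'a'_i .
\]
We choose for $\gamma$ the functions $r^2\partial_i\dv a'$, $r\partial_ia'_j$ and $r\partial_za'_i$ at $x=x_0$, respectively, and we integrate by parts in the third case. Since $x_0$ is arbitrary, this gives
\[
r\|\nabla_H\dv a'\|_{\infty,2}+\|\partial_1a'_2\|_{\infty,2}+\|\partial_2a'_1\|_{\infty,2}+\|\partial_za'\|_{\infty,2}=o(r^{-3/2}).
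\]
Now $\Delta a'=\nabla_H\dv a'+\nabla_H^\perp(\partial_1a'_2-\partial_2a'_1)+\partial_z^2a'$. Applying $S(r^2)$ yields $\|\Delta S(2r^2)a_n\|_{\infty,2}=o(r^{-5/2})$. As the $r_n$ were arbitrary,
\[
\sup_{0<t\le T}t^{5/4}\|\Delta S(t)a_n\|_{\infty,2}\to0 .
\]
Finally, $S(t)a_n=S(T)a_n-\int_t^T\Delta S(s)a_n\,ds$, and $S(t)a_n\to0$ uniformly on $\T^3\times[T,1]$. Hence $\kappa_1(a_n)\to0$. Together with \eqref{o2} this proves $\|a_n\|_X\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For fixed $\ve$, the standard theory for bounded data (see \cite{GIM}) gives a unique local solution. It is bounded near $t=0$, satisfies $\|\nabla U(t)\|_\infty\le C_{\ve,U_0}t^{-1/2}$ there, is smooth for $t>0$, and continues as long as it stays bounded.

\emph{Step 1: estimates independent of $\ve$.} Write $U=(v,U_3)$. With $\xi=(\ve k,m)$, the pressure is $\hat p=-|\xi|^{-2}\,\xi\otimes\xi:\widehat{U\otimes U}$. The components of \eqref{SNS} read
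\begin{align*}
\partial_tv-\Delta v&=-\partial_z(wv)-\dv(v\otimes v)-\nabla_Hp,\\
\partial_tU_3-\Delta U_3&=-\dv(vU_3)-\ve^{-1}\partial_z(U_3^2+p).
\end{align*}
In the second equation the factor $\ve^{-1}$ cancels, because
\[
\frac m\ve\big(\widehat{U_3^2}+\hat p\big)=\frac{\ve m|k|^2\,\widehat{U_3^2}-\ve m\,k\otimes k:\widehat{v\otimes v}-2m^2\,k\cdot\widehat{vU_3}}{|\xi|^2}.
\]
Thus every nonlinear term except $\partial_z(wv)$ is a sum of terms of the form $k_j\mu(\xi)\widehat{U_lU_{l'}}$, with $\mu$ as in Lemma~\ref{mult}.

Next apply $W$ to the first equation. The field $-\dv(v\otimes v)-\nabla_Hp$ is solenoidal. Its image under $W$ has no mode $m=0$, and its other Fourier coefficients are
\[
\frac im\big(k\otimes k:\widehat{v\otimes v}+|k|^2\hat p\big).
\]
This is a sum of terms $k_jk_{j'}m^{-1}\mu(\xi)\widehat{U_lU_{l'}}$. By Lemmas~\ref{hor} and \ref{mult} and by \eqref{ver}, the two kinds of terms obey the estimates for $\dv F$ in Proposition~\ref{lin} (i) and (iii), uniformly in $\ve$.

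As in Proposition~\ref{bil}, we therefore have, with $w_0=WS(\cdot)a$ and $\omega=w-w_0$,
\[
U=e^{t\Delta}U_0-(\cV(w_0+\omega,v),0)+F_1,\qquad \omega=-W\cV(w_0+\omega,v)+F_2,
\]
where $\|F_1\|_E+\|F_2\|_Z\le C\|U\|_E^2$. Put $\kappa=\kappa_T(U_0)$. By \eqref{NSdata} and \eqref{free}, condition \eqref{drift} holds. Proposition~\ref{Lop} shows that $y(\tau)=\|U\|_{E_\tau}+\|\omega\|_{Z_\tau}$ satisfies
\[
y(\tau)\le CL^5\big(\kappa+y(\tau)^2\big)
\]
for $\tau\le T$ within the interval of existence. The function $y$ is continuous, and $y(0+)=0$ because $U$, $w$ and $w_0$ are bounded near $t=0$ for fixed $\ve$. After decreasing $\delta_0$ once more if necessary, we obtain
\begin{equation}\label{unif}
y(\tau)\le2CL^5\kappa<\delta_1L^{-6}.
\end{equation}
In particular the solution exists on $(0,T]$, and $\|U(t)\|_\infty+\|u(t)\|_\infty\le CLt^{-1/2}$ there.

\emph{Step 2: global regularity.} Fix $\tau\in(0,T)$. On $[\tau/2,T]$ we test \eqref{SNS} with $U$, $-\Delta U$ and $\Delta^2U$. The pressure drops out each time. We have $\|u\cdot\nabla U\|_2\le C\|\nabla U\|_2$. Using $\|\nabla f\|_4^2\le C\|f\|_\infty\|\nabla^2f\|_2$ and $\|\nabla^2u\|_2\le C\|\nabla^3U\|_2$, we also have
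\[
\|\nabla(u\cdot\nabla U)\|_2\le C\|\nabla^2U\|_2+C\|\nabla^3U\|_2^{1/2}\|\nabla^2U\|_2^{1/2}.
\]
Hence
\[
\frac d{dt}\|\nabla^jU\|_2^2+\|\nabla^{j+1}U\|_2^2\le C\|\nabla^jU\|_2^2,\qquad j=0,1,2,
\]
with $C=C(\tau,L)$. It follows that
\begin{equation}\label{H2}
\|U(t)\|_{H^2}+\|\partial_tU(t)\|_2\le C(\tau,L),\qquad \tau\le t\le T .
\end{equation}

We now use the theorem of Li and Titi \cite[Theorem 1.2]{LT19}. It states that for an even, solenoidal, mean-zero $v_0\in H^2(\T^3)$ there are $\ve_0,C>0$, depending only on a bound for $\|v_0\|_{H^2}$, with the following property. For $\ve<\ve_0$, the strong solution of \eqref{SNS} with datum $(v_0,\ve Wv_0)$ is global, and its horizontal part stays within $C\ve$ in $H^1$, for all times, of the solution of \eqref{PE} with datum $v_0$. A nonzero mean is removed by a Galilean transformation. By \eqref{H2} this theorem applies to $v_0=v(T)$ with $\ve_0=\ve_0(T,L)$, which proves the first assertion.

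\emph{Step 3: convergence.} By \eqref{H2}, each subsequence of $(v_n)$ has a further subsequence that converges in $C([\tau,T];H^1)$ for all $\tau>0$. Call the limit $\tilde v$. By lower semicontinuity, $a$ satisfies \eqref{small}, $\tilde v\in E_T$ and $W\tilde v\in Z_T$. Moreover, \eqref{unif} implies \eqref{class} for $\tilde v$.

Let $\varphi$ be an even solenoidal eigenfunction of $\Delta$, and test \eqref{SNS} with $(\varphi,\ve_nW\varphi)$. The pressure drops out, and the terms coming from the third component are $O(\ve_n)$. Since $\|u_n\otimes U_n\|_{\infty,2}\le Ct^{-3/4}$, dominated convergence shows that $\tilde v$ satisfies \eqref{mild}. By Theorem~\ref{thm1}, $\tilde v=v$. So the whole sequence converges on $(0,T]$. For $t\ge T$, convergence follows from the estimate of Li and Titi and the continuous dependence in (G).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
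Write $U_0=(a,\ve Wa)$. Then $\Lambda_1(a)\le CM$, and we take $L=1+CM$. For the third component,
\[
t^{1/4}\|e^{t\Delta}U_{0,3}\|_{\infty,2}\le C\min\big\{t^{1/4}c/\ve,\ \ve Mt^{-1/4}\big\}\le C(cM)^{1/2}.
\]
Hence $\kappa_T(U_0)\le CMT^{1/4}+C(cM)^{1/2}$. Condition \eqref{NSdata} thus holds with $T$ and $c$ depending only on $M$, and Theorem~\ref{thm3} applies. For the last assertion, decrease $\ve_*$ so that $M\le c/\ve_*$.
\end{proof}

\end{document}
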